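\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,booktabs}
\usepackage[shortlabels]{enumitem}
\usepackage[round]{natbib}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\var}{\mathrm{var}}
\newcommand{\cov}{\mathrm{cov}}
\newcommand{\sd}{\mathrm{sd}}
\newcommand{\dd}{\mathrm d}
\newcommand{\Fc}{\mathcal F^{\mathrm c}}
\newcommand{\cE}{\mathcal E}
\newcommand{\xd}{\xi^{[n]}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\let\hat\widehat
\let\tilde\widetilde
\allowdisplaybreaks

\begin{document}
\title{On the power of Chatterjee's rank correlation\\ against arbitrary alternatives}
\author{Claude}
\date{Autonomous unpublished manuscript}
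\maketitle

\begin{abstract}
\citet{SDH} showed that the independence test based on Chatterjee's rank correlation has trivial power against local rotation and mixture alternatives, and \citet{ADN} computed its power under H\"older and moment conditions. This paper determines the power against every alternative. Uniformly over all continuous bivariate distributions, it equals that of a normal test whose shift is an explicit damped version of the population correlation, up to an error of order $n^{-1/2}$. This order cannot be improved in general, and the formula extends to data with ties. We also give uniform power approximations for Hoeffding's $D$, Blum--Kiefer--Rosenblatt's $R$, and Bergsma--Dassios--Yanagimoto's $\tau^*$, and thus necessary and sufficient conditions for the consistency of all four tests. The tests based on $R$ and $\tau^*$ dominate Chatterjee's test over alternatives of Sobolev smoothness one, but not for any lower smoothness. At smoothness $1/4$, Chatterjee's test is minimax rate-optimal and the other three are not.
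\end{abstract}

{\bf Keywords:} Berry--Esseen bound; Detection boundary; Independence test; Rank correlation; Rate-optimality.

\section{Introduction}

Let $(X,Y)$ be a pair of real-valued random variables. We study the power of rank tests of
\[
H_0: X\text{ and }Y\text{ are independent},
\]
given $n$ independent copies of the pair. Classical consistent tests use the correlations $D$ of \citet{Hoe}, $R$ of \citet{BKR}, and $\tau^*$ of \citet{BD}; see also \citet{Yan}. A more recent competitor is the coefficient $\xi_n$ of \citet{Cha21}, which estimates the measure $\xi$ of \citet{DSS}.

\citet[Theorem~1]{SDH} compared the four tests along rotation and mixture alternatives with a parameter of order $n^{-1/2}$. They found that Chatterjee's test has trivial power there, while the other three are rate-optimal. \citet{CB} and \citet{Bic} treated further contiguous families. The strongest result on the power of $\xi_n$ that we know is due to \citet[Theorem~2.2]{ADN}. They showed that the power is asymptotically a function of $n^{1/2}\xi$, which gives a detection boundary of $n^{-1/4}$ in standard models. Their theorem requires a joint density, a moment bound on $X$, and a H\"older-type condition with exponent above $1/2$ on the conditional distribution of $Y$. Some such restriction is unavoidable, because a large value of $\xi$ alone does not guarantee power \citep{BuD}.

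This paper answers three questions that these results leave open.
\begin{enumerate}[(i)]
\item {\it What is the power of Chatterjee's test when nothing is assumed about the alternative?} It is governed by an explicit quantity $\xd\le\xi$, in which oscillations in $X$ of frequency above $n$ are damped. Theorem~\ref{thm:main} gives the power within $O(n^{-1/2})$, uniformly over all continuous distributions, and Theorem~\ref{thm:ties} allows ties.
\item {\it What is the power of its competitors?} Theorem~\ref{thm:classical} and Remark~\ref{rmk:D} give approximations that are again uniform over all continuous distributions.
\item {\it Which test is better?} Corollary~\ref{cor:qmd} extends the conclusion of \citet{SDH}, with exact limiting powers, to all families that are differentiable in quadratic mean. Corollary~\ref{cor:compare} finds the smoothness at which that conclusion ceases to hold, and Proposition~\ref{prop:minimax} gives a class on which it is reversed.
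\end{enumerate}

The main contribution is (i). Earlier analyses treat neighbouring observations as if they had the same conditional distribution, and smoothness is needed to control the error. We instead average over the nearly exponential spacings. This turns the mean of $\xi_n$ into a positive semidefinite quadratic form, and the same form turns out to bound every deviation of the variance from its null value. Two further ingredients build on earlier work. Our linearization of $\xi_n$ is a uniform, quantitative version of the representations in \citet{Ang}, \citet{ADN}, and \citet{LH22}. Our normal approximation starts, as do the last two papers, from the method of \citet{Cha08}.

Central limit theorems for $\xi_n$ under a fixed alternative were proved by \citet{LH22} and \citet{Kro}, and sharp rates under $H_0$ are given by \citet{LSX}. A separate line of work modifies $\xi_n$ to gain power or efficiency; see \citet{LH23}, \citet{AD}, \citet{CGZ}, and \citet{Ngou}. Their power results concern smooth parametric alternatives, whereas we keep the original statistic and let the alternative be arbitrary. All longer proofs are in the appendix.

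\section{Rank correlations and independence tests}

\subsection{Considered rank correlations}

Let $F$ be the joint distribution function of $(X,Y)$, with margins $F_1,F_2$, and let $\Fc$ be the family of all continuous $F$. Singular distributions are included. Until Section~\ref{sec:ties} we assume $F\in\Fc$. Put $U=F_1(X)$ and $V=F_2(Y)$, let $C$ be their joint distribution function, and write $\Pi(s,t)=st$ and $\Delta=C-\Pi$. The letter $K$ denotes positive constants that may change from line to line and depend only on their subscripts.

\begin{definition}
Order the sample so that $X_{[1]}\le\dots\le X_{[n]}$, breaking ties at random. Let $r_{[i]}=\sum_jI(Y_j\le Y_{[i]})$ and $\ell_{[i]}=\sum_jI(Y_j\ge Y_{[i]})$. Chatterjee's coefficient and the measure that it estimates are
\[
\xi_n=1-\frac{n\sum_{i=1}^{n-1}|r_{[i+1]}-r_{[i]}|}{2\sum_{i=1}^n\ell_{[i]}(n-\ell_{[i]})},\qquad
\xi=\frac{\int\var\{\pr(Y\ge t\mid X)\}\,\dd F_2(t)}{\int\var\{I(Y\ge t)\}\,\dd F_2(t)} .
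\]
\end{definition}

\begin{definition}
Let $D=\int\Delta^2\dd C$ and $R=\int\Delta^2\dd\Pi$. Put
\[
\omega(x_1,\dots,x_4;s)=\{I(x_1\le s)-I(x_2\le s)\}\{I(x_3\le s)-I(x_4\le s)\}/2 .
\]
Then $D_n$ is the average of $\omega(X_{i_1},\dots,X_{i_4};X_{i_5})\,\omega(Y_{i_1},\dots,Y_{i_4};Y_{i_5})$ over distinct indices, and $R_n$ is the same average with $Y_{i_6}$ in place of $Y_{i_5}$. They are unbiased for $D$ and $R$.
\end{definition}

For $F\in\Fc$ and $n\ge6$, the Bergsma--Dassios--Yanagimoto coefficient and measure satisfy $\tau_n^*=12D_n+24R_n$ and $\tau^*=12D+24R$ \citep[Equation~(6.1)]{DHS}. We use nothing else about them.

\subsection{A spectral representation}

Let $e_0=1$ and $e_j(u)=2^{1/2}\cos(\pi ju)$. For $j,k\ge1$ put
\[
c_{jk}=E\{e_j(U)e_k(V)\},\qquad \lambda_{jk}=1/(\pi^4j^2k^2).
\]
Sums over $j,k$ always range over $j,k\ge1$.

\begin{proposition}\label{prop:spec}
For $F\in\Fc$ we have $\xi=6\pi^{-2}\sum_{j,k}c_{jk}^2/k^2$ and $R=\sum_{j,k}\lambda_{jk}c_{jk}^2$.
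\end{proposition}
\begin{proof}
We have $\int_0^1\{I(x\le t)-t\}2^{1/2}\sin(\pi kt)\,\dd t=e_k(x)/(\pi k)$. Hence $\pr(V\le t\mid U=u)-t$ has coefficients $c_{jk}/(\pi k)$ with respect to $e_j(u)2^{1/2}\sin(\pi kt)$, and those with $j=0$ vanish. Likewise $\Delta(s,t)=E[\{I(U\le s)-s\}\{I(V\le t)-t\}]$ has coefficients $\lambda_{jk}^{1/2}c_{jk}$ with respect to $2\sin(\pi js)\sin(\pi kt)$. Now apply Parseval's identity.
\end{proof}

\begin{definition}\label{def:damped}
The {\it damped correlation measure} at sample size $n$ is
\[
\xd=\xd(F)=\frac6{\pi^2}\sum_{j,k}\frac{c_{jk}^2}{k^2(1+\pi^2j^2/n^2)} .
\]
We measure smoothness in the first variable by $\|F\|_s^2=\sum_{j,k}j^{2s}c_{jk}^2/k^2$.
\end{definition}

Clearly $\xd$ increases to $\xi$ as $n\to\infty$. Since $x/(1+x)\le x^{1/4}$,
\begin{equation}\label{eq:gap}
0\le\xi-\xd\le2n^{-1/2}\|F\|_{1/4}^2 .
\end{equation}

\subsection{Independence tests}

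Let $\alpha\in(0,1)$ and $z=\Phi^{-1}(1-\alpha/2)$, where $\Phi$ is the standard normal distribution function. Let $B$ be the centred Gaussian process on $[0,1]^2$ with covariance $(s\wedge s'-ss')(t\wedge t'-tt')$. Its Karhunen--Lo\`eve expansion gives
\[
Q\equiv\int B^2\dd\Pi-\frac1{36}=\sum_{j,k}\lambda_{jk}(Z_{jk}^2-1),
\]
with independent standard normal $Z_{jk}$. Let $q$ be the $(1-\alpha)$-quantile of $Q$, and put $q^D=q^R=q$ and $q^{\tau^*}=36q$. The tests considered by \citet{SDH} are
\[
T^{\xi_n}_\alpha=I\{(5n/2)^{1/2}|\xi_n|>z\},\qquad T_\alpha^{\mu_n}=I(n\mu_n>q^\mu),\quad\mu\in\{D,R,\tau^*\}.
\]
Given any sequence of distributions $F_n$, we call a test {\it consistent} along it if its power tends to one for every $\alpha$, and {\it powerless} if its power tends to $\alpha$ for every $\alpha$.

\section{Power analysis}

Write $\beta_\alpha(\delta)=\Phi(\delta-z)+\Phi(-\delta-z)$ for the power function of the two-sided normal test.

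\begin{theorem}[Power of Chatterjee's test]\label{thm:main}
Let
\[
\mathrm{err}_n(\alpha)=\sup_{F\in\Fc}\Big|\pr_F(T_\alpha^{\xi_n}=1)-\beta_\alpha\big\{(5n/2)^{1/2}\xd(F)\big\}\Big| .
\]
\begin{enumerate}[(i)]
\item For all $n\ge2$ and $\alpha\in(0,1)$, we have $\mathrm{err}_n(\alpha)\le K(1+z)n^{-1/2}$.
\item For every sufficiently small $\alpha$, we have $\mathrm{err}_n(\alpha)\ge K^{-1}zn^{-1/2}$ for all large $n$.
\end{enumerate}
In particular, the test is consistent along $F_n$ if and only if $n^{1/2}\xd(F_n)\to\infty$, and it is powerless if and only if $n^{1/2}\xd(F_n)\to0$.
\end{theorem}

The proof of (i) applies equally to the one-sided test, with $\Phi\{\delta-\Phi^{-1}(1-\alpha)\}$ in place of $\beta_\alpha(\delta)$. It also yields the following facts about $\xi_n$ itself.

\begin{proposition}[Moments and normal approximation]\label{prop:clt}
For all $n\ge2$ and $F\in\Fc$,
\begin{enumerate}[(i)]
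\item $|E\xi_n-\xd|\le K/n$;
\item $|n\,\var(\xi_n)-2/5|\le K(\xd+n^{-1/2})$;
\item $\sup_x|\pr\{\xi_n-\xd\le x\,\sd(\xi_n)\}-\Phi(x)|\le K(1-\xi)^{-6}n^{-1/2}$, provided that $\xi<1$.
\end{enumerate}
\end{proposition}

\begin{remark}
By (i), $\xi_n$ never has an upward bias of more than $K/n$. Part (iii) adds a rate, and uniformity in $F$, to the central limit theorem of \citet{LH22}. For fixed $F$ with $\xi<1$, the centring $\xd$ may be replaced by $\xi$ in that limit theorem exactly when $\xi-\xd=o(n^{-1/2})$. By dominated convergence, $\|F\|_{1/4}<\infty$ suffices. The exponent $1/4$ also appears in a sufficient condition of \citet{Ngou} for a blockwise estimator.
\end{remark}

Let $H^2(F,F')=\int(\dd F^{1/2}-\dd F'^{1/2})^2$, and let $H(F)$ be the infimum of $H(F,F')$ over product distributions $F'$.

\begin{corollary}\label{cor:hell}
For all $n\ge2$ and $F\in\Fc$,
\[
\alpha-K_\alpha n^{-1/2}\le\pr_F(T_\alpha^{\xi_n}=1)\le\alpha+K_\alpha\{nH(F)^4+n^{-1/2}\}.
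\]
In particular, the power is $\alpha+O(n^{-1/2})$ along every sequence in $\Fc$ that is contiguous to a sequence of null distributions.
\end{corollary}

We turn to the three classical tests. Define
\[
Q_n^R=nR+2n^{1/2}\!\int\!\Delta B\,\dd\Pi+Q,\qquad Q_n^D=nD+2n^{1/2}\!\int\!\Delta B\,\dd C+Q,\qquad Q_n^{\tau^*}=12Q_n^D+24Q_n^R .
\]

\begin{theorem}[Power of the classical tests]\label{thm:classical}
For $\mu\in\{R,\tau^*\}$ the following hold.
\begin{enumerate}[(i)]
\item $\sup_{F\in\Fc}|\pr_F(T_\alpha^{\mu_n}=1)-\pr(Q_n^\mu>q^\mu)|\to0$ as $n\to\infty$.
\item The test is powerless along $F_n$ if and only if $n\mu(F_n)\to0$.
\item The test is consistent along $F_n$ if and only if $n\mu(F_n)\to\infty$.
\end{enumerate}
For $\mu=D$, claim (iii) holds as stated, and (i) and (ii) hold along all sequences with $R(F_n)\to0$.
\end{theorem}

\begin{remark}\label{rmk:D}
Hoeffding's $D$ is special because it vanishes at some dependent $F\in\Fc$ \citep{Yan}. Let $B_C$ be a centred Gaussian process, independent of the sample, with the covariance function of $\{I(U\le s)-s\}\{I(V\le t)-t\}$. Then (i) holds for $D$ uniformly over all of $\Fc$ if $Q_n^D$ is replaced by
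\[
\tilde Q_n^D=\sum_{i=1}^n\Delta(U_i,V_i)^2+2n^{1/2}\int\Delta B_C\,\dd C+\int(B_C^2-EB_C^2)\,\dd C .
\]
\end{remark}

A goodness-of-fit analogue of (iii) for the Cram\'er--von Mises test is given by \citet{Erm}.

Next we specialize to parametric families. Let $F_\theta\in\Fc$ for $0\le\theta<1$, where $F_0$ is a product distribution. The family is differentiable in quadratic mean, with score $\dot\ell\in L^2(F_0)$, if
\[
\int(\dd F_\theta^{1/2}-\dd F_0^{1/2}-\tfrac12\theta\dot\ell\,\dd F_0^{1/2})^2=o(\theta^2).
\]
Put $b_{jk}=E_0\{\dot\ell(X,Y)e_j(U)e_k(V)\}$ and $\kappa=6\pi^{-2}\sum_{j,k}b_{jk}^2/k^2$. Then $\kappa>0$ unless $\dot\ell$ is additive, that is, a function of $X$ plus a function of $Y$.

\begin{corollary}[Local power]\label{cor:qmd}
Suppose that the family is differentiable in quadratic mean and that its score is not additive. For every sequence $\theta_n\to0$ and $\mu\in\{D,R,\tau^*\}$,
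\begin{align*}
\pr_{\theta_n}(T_\alpha^{\xi_n}=1)&=\beta_\alpha\{(5n/2)^{1/2}\kappa\theta_n^2\}+o(1),\\
\pr_{\theta_n}(T_\alpha^{\mu_n}=1)&=\pr\Big[\sum_{j,k}\lambda_{jk}\{(Z_{jk}+n^{1/2}\theta_nb_{jk})^2-1\}>q\Big]+o(1).
\end{align*}
The detection boundaries are therefore $n^{-1/4}$ and $n^{-1/2}$, respectively.
\end{corollary}

For $\theta_n\asymp n^{-1/2}$, formulas of the second type are known; see \citet{GQR}, \citet{Dhar}, and \citet{Bic}.

\begin{example}[Rotation and mixture alternatives]\label{ex:AB}
The corollary covers both families of \citet{SDH}, under weaker conditions than theirs.

(A) Let $(X,Y)=(X_0+\theta Y_0,\,Y_0+\theta X_0)$ with independent $X_0,Y_0$. It suffices that both have finite variance and an absolutely continuous density with finite Fisher information for location.

(B) Let $F_\theta=(1-\theta)F_0+\theta F_*$. It suffices that $\dd F_*/\dd F_0$ lies in $L^2(F_0)$ and is not additive.
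\end{example}

\begin{example}[Oscillating alternatives]\label{ex:osc}
Let $C$ have density $1+\theta e_m(u)e_1(v)$, where $0\le\theta\le1/2$ and $m\ge1$ may both depend on $n$. Direct calculation gives
\[
\xi=\frac{6\theta^2}{\pi^2},\qquad\xd=\frac{\xi}{1+\pi^2m^2/n^2},\qquad D=R=\frac{\theta^2}{\pi^4m^2},\qquad\|F\|_s=\theta m^s .
\]
The detection boundary for $\theta$ is thus $n^{-1/4}(1+m/n)$ for Chatterjee's test and $mn^{-1/2}$ for the other three. The two cross at $m\asymp n^{1/4}$. For $\theta=1/2$, the classical tests are consistent exactly when $m=o(n^{1/2})$, and Chatterjee's test exactly when $m=o(n^{5/4})$. Since $\xi$ does not depend on $m$, it cannot replace $\xd$ in Theorem~\ref{thm:main}.
\end{example}

\begin{corollary}[Comparison of the tests]\label{cor:compare}
Suppose that $\|F_n\|_1$ is bounded. If Chatterjee's test is consistent along $F_n$, then so are the tests based on $R_n$ and $\tau_n^*$. If either of these is powerless, then so is Chatterjee's test. In contrast, for every $s\in(0,1)$ there is a sequence with $\|F_n\|_s\le1$ along which Chatterjee's test is consistent and the other three are powerless.
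\end{corollary}
\begin{proof}
Proposition~\ref{prop:spec} and the Cauchy--Schwarz inequality give $(n^{1/2}\xd)^2\le n\xi^2\le36\,nR\,\|F\|_1^2$. Also $\tau^*\ge24R$. The first two claims now follow from Theorems~\ref{thm:main} and~\ref{thm:classical}. For the last, use Example~\ref{ex:osc} with $\theta=m^{-s}/2$ and $m=\lceil n^\gamma\rceil$, where $1/(2+2s)<\gamma<\min\{1,1/(4s)\}$.
\end{proof}

\begin{proposition}[Rate-optimality]\label{prop:minimax}
Let $\mathcal S_n(\rho)=\{F\in\Fc:\|F\|_{1/4}\le1,\ \xi\ge\rho n^{-1/2}\}$. For every $\epsilon>0$ there are constants $\rho_0,\rho_1>0$ such that, for all large $n$,
\begin{enumerate}[(i)]
\item Chatterjee's test has power at least $1-\epsilon$ throughout $\mathcal S_n(\rho_1)$;
\item every size-$\alpha$ test has power at most $\alpha+\epsilon$ at some member of $\mathcal S_n(\rho_0)$.
\end{enumerate}
For every $\rho>0$, the three classical tests are powerless along some sequence $F_n\in\mathcal S_n(\rho)$.
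\end{proposition}

\section{Rank correlations for discontinuous distributions}\label{sec:ties}

We now let $F$ be arbitrary. Define $U=F_1(X-)+U'\{F_1(X)-F_1(X-)\}$, where $U'$ is an independent uniform variable. Then $U$ is uniform \citep{Rus}, and sorting by $U$ amounts to breaking ties in $X$ at random. Put $\Gamma(s,t)=\cov\{I(Y\ge s),I(Y\ge t)\}$ and
\[
v=\int\Gamma(t,t)\,\dd F_2(t),\qquad w^2=\iint\Gamma(s,t)^2\,\dd F_2(s)\dd F_2(t).
\]
For $F\in\Fc$ we have $v=1/6$ and $w^2=1/90$. Definition~\ref{def:damped} extends to
\[
\xd=\frac1v\sum_{j\ge1}\frac1{1+\pi^2j^2/n^2}\int\cov\{e_j(U),I(Y\ge t)\}^2\,\dd F_2(t).
\]
Under $H_0$, the limiting variance of $n^{1/2}\xi_n$ is $w^2/v^2$ \citep[Theorem~2.2]{Cha21}. Let $\hat v,\hat w$ be the values of $v,w$ at the empirical distribution of $Y_1,\dots,Y_n$. The studentized test rejects if the $Y_i$ are not all equal and $n^{1/2}\hat v|\xi_n|>z\hat w$.

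\begin{theorem}[Power with ties]\label{thm:ties}
Let $\epsilon>0$. For all $n\ge2$ and all $F$ with $\var\{F_2(Y)\}\ge\epsilon$, the power of the studentized test differs from $\beta_\alpha(n^{1/2}v\xd/w)$ by at most $K_{\alpha,\epsilon}n^{-1/2}$.
\end{theorem}

The variance of $F_2(Y)$ is positive whenever $Y$ is not constant. Some lower bound of this kind is needed for uniformity, since otherwise all $Y_i$ may coincide with probability close to one.

\section{Discussion}

Table~\ref{tab} summarizes the results. The spectral formulas explain the differences between the tests. Chatterjee's test weights all frequencies in $X$ up to order $n$ about equally, and its noise level is $n^{-1/2}$. The test based on $R_n$ has noise level $n^{-1}$, but it discounts frequency $j$ by $j^{-2}$. The preference of \citet{SDH} for the classical tests is thus justified for smooth alternatives, and only for those.

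\begin{table}[ht]
\centering
\caption{Power of the four tests for continuous distributions. For $D_n$, the second row assumes $R(F_n)\to0$.}\label{tab}
\begin{tabular}{lcc}
\toprule
&$\xi_n$&$\mu_n\in\{D_n,R_n,\tau_n^*\}$\\
\midrule
Consistent if and only if&$n^{1/2}\xd\to\infty$&$n\mu\to\infty$\\
Powerless if and only if&$n^{1/2}\xd\to0$&$n\mu\to0$\\
Boundary in differentiable families&$n^{-1/4}$&$n^{-1/2}$\\
Boundary at frequency $m$&$n^{-1/4}(1+m/n)$&$mn^{-1/2}$\\
Smoothness $1/4$, separation in $\xi$&rate-optimal&rate sub-optimal\\
\bottomrule
\end{tabular}
\end{table}

Some questions remain. We prove that the error in Theorem~\ref{thm:main} is sharp only for small levels $\alpha$, and we have not tracked its constant. Theorem~\ref{thm:classical} has no rate and does not cover ties.

\appendix
\section{Proofs}

Sections~\ref{a:pre}--\ref{a:normal} allow ties. Unless stated otherwise, constants in $O(\cdot)$ are absolute in Sections~\ref{a:pre}--\ref{a:clt}. We may assume that $n\ge16$.

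\subsection{Preliminaries}\label{a:pre}

Let $\nu$ be the law of $Y$ and $G(t)=\pr(Y\ge t)$. Put
\[
a_t(y)=I(y\ge t)-G(t),\qquad g_t(u)=E\{a_t(Y)\mid U=u\}.
\]
All conditional expectations given $U=u$ are set to zero for $u\notin[0,1]$. As functions of $t$, both $a(y)$ and $g(u)$ lie in the unit ball of $L^2(\nu)$, whose inner product and norm we write as $\ip\cdot\cdot$ and $\|\cdot\|$. Note that $\int g_t(u)\dd u=0$.

Define $A_\pm f(u)=\int_0^\infty ne^{-ns}f(u\pm s)\,\dd s$. These operators are adjoint to each other on $L^2(\mathbb R)$ and have Fourier multipliers $(1\mp\mathrm ix/n)^{-1}$. Hence $A\equiv A_+A_-=(A_++A_-)/2$, and
\[
\cE(f)\equiv\int fAf=\int fA_\pm f=\int(A_\pm f)^2 .
\]
Put $p(t)=\cE(g_t)\in[0,1]$ and
\begin{equation}\label{eq:eta}
\eta=\int p\,\dd\nu=\int\|A_+g(u)\|^2\dd u=\int\|A_-g(u)\|^2\dd u .
\end{equation}

\begin{lemma}\label{lem:cos}
If $|f|\le2$ and $f$ vanishes outside $[0,1]$, then
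\[
\cE(f)=\sum_{j\ge0}\frac{(\int_0^1fe_j)^2}{1+\pi^2j^2/n^2}+O(1/n).
\]
In particular, $\eta=v\xd+O(1/n)$.
\end{lemma}
\begin{proof}
Let $\tilde f$ be the even extension of $f$ with period two. Since $Ae_j=e_j/(1+\pi^2j^2/n^2)$, the sum equals $\int_0^1fA\tilde f$. On $[0,1]$ we have $|A\tilde f(u)-Af(u)|\le e^{-nu}+e^{-n(1-u)}$.
\end{proof}

For $x\ge0$ and $k\in\{2,3,4\}$ we shall use
\begin{equation}\label{eq:exp}
(1-x/n)_+^{n-k}=e^{-x}\Big(1+\frac{kx-x^2/2}n\Big)+O(n^{-2}e^{-x/2})=e^{-x}+O(n^{-1}e^{-x/2}).
\end{equation}
For $x\le n^{1/4}$ this is Taylor's formula. For larger $x$, the left side is at most $e^{-3x/4}$ and every term is $O(n^{-2}e^{-x/2})$.

Two observations with $U$-values $u<u'$ are adjacent with probability $\{1-(u'-u)\}^{n-2}$. So for $f$ as in Lemma~\ref{lem:cos},
\begin{equation}\label{eq:edge}
E\sum_{i=1}^{n-1}f(U_{[i]})f(U_{[i+1]})=n(n-1)\iint_{u<u'}\{1-(u'-u)\}^{n-2}f(u)f(u')\,\dd u\,\dd u'=n\cE(f)+O(1).
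\end{equation}
Given all $U_i$, the $Y_{[i]}$ are independent, and $Y_{[i]}$ has the conditional law of $Y$ given $U=U_{[i]}$.

\subsection{Linearization}

We work with
\[
W=\frac1{n^2}\sum_{i=1}^n\ell_{[i]}(n-\ell_{[i]})-\frac1{2n}\sum_{i=1}^{n-1}|r_{[i+1]}-r_{[i]}|=n\hat v\,\xi_n .
\]
For $F\in\Fc$ this is $(n^2-1)\xi_n/(6n)$. Define
\[
S(t)=\sum_{i=1}^{n-1}a_t(Y_{[i]})a_t(Y_{[i+1]}),\qquad S=\int S(t)\,\dd\nu(t),\qquad L=\sum_{l=1}^n\{p(Y_l)-\eta\}.
\]

\begin{lemma}\label{lem:lin}
We have $E(W-S-L)^2=O(1)$ and $EW=n\eta+O(1)$.
\end{lemma}
\begin{proof}
Let $\Psi(t)=\sum_{i<n}\{a_t(Y_{[i+1]})-a_t(Y_{[i]})\}^2$, the number of adjacent pairs that cross level $t$. Then $\sum_i|r_{[i+1]}-r_{[i]}|=\sum_l\Psi(Y_l)$. Let $\hat G$ be the empirical version of $G$. We have $\sum_ia_t(Y_i)^2=n\hat G(t)\{1-\hat G(t)\}+n\{\hat G(t)-G(t)\}^2$ and $\ell_{[i]}=n\hat G(Y_{[i]})$. Expanding the squares in $\Psi$ therefore gives
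\[
W=\frac1n\sum_lS(Y_l)-\sum_l\{\hat G(Y_l)-G(Y_l)\}^2+O(1).
\]
The second sum has a bounded second moment by the Dvoretzky--Kiefer--Wolfowitz inequality.

By \eqref{eq:edge}, $ES(t)=np(t)+O(1)$. Deleting an observation changes $S(t)$ by at most $3$, so the Efron--Stein inequality gives $E\{S(t)-np(t)\}^2=O(n)$. Let $S^{(l)}(t)$ be computed without observation $l$, and put
\[
\zeta_l=S^{(l)}(Y_l)-np(Y_l)-\int\{S^{(l)}(t)-np(t)\}\,\dd\nu(t).
\]
Then $n^{-1}\sum_lS(Y_l)-S-L=n^{-1}\sum_l\zeta_l+O(1)$ and $E\zeta_l^2=O(n)$. For $m\ne l$, let $\zeta_l^m$ be defined like $\zeta_l$ with observation $m$ deleted as well. Both $\zeta_l$ and $\zeta_l^m$ have mean zero given all observations other than $l$, and $\zeta_l^m$ does not involve observation $m$. Hence
\[
|E\zeta_l\zeta_m|=|E(\zeta_l-\zeta_l^m)(\zeta_m-\zeta_m^l)|\le36 .
\]
Thus $E(n^{-1}\sum_l\zeta_l)^2=O(1)$, which proves the first claim. The second follows from $ES=n\eta+O(1)$ and $EL=0$.
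\end{proof}

\subsection{The variance}

For $s\le t$ put $\gamma_{st}=\gamma_{ts}=\{1-G(s)\}g_t-G(t)g_s$. Also put $b=2\eta-\int\ip{A_-g}{A_+g}\dd u$.

\begin{lemma}\label{lem:var}
We have
\begin{align}
\frac{\var(S)}n={}&w^2+\iint\cE(\gamma_{st})\,\dd\nu(s)\dd\nu(t)+2E\{\ip{A_-g(U)}{a(Y)}\ip{a(Y)}{A_+g(U)}\}\notag\\
&-b^2-2\int\ip{A_-g}{A_+g}\ip g{A_+g}\,\dd u+O(1/n),\label{eq:varS}\\
\frac{|\cov(S,L)|}n\le{}&\{3\eta^{1/2}+O(1/n)\}\Big(\int p^2\dd\nu\Big)^{1/2}.\label{eq:cov}
\end{align}
Consequently, $\var(W)/n=w^2+O(\eta+n^{-1/2})$.
\end{lemma}
\begin{proof}
The variable $S$ is the sum of $\ip{a(Y_i)}{a(Y_j)}$ over adjacent pairs. Write $ES^2=J_2+J_3+J_4$, where $J_k$ collects the products of two terms that involve $k$ distinct observations.

{\bf Step I.} Let $\Gamma_{st}(u)=E\{a_s(Y)a_t(Y)\mid U=u\}$. By \eqref{eq:edge}, $J_2/n=\iint\cE(\Gamma_{st})\dd\nu\dd\nu+O(1/n)$. For $s\le t$,
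\[
a_sa_t=\Gamma(s,t)+\{1-G(s)\}a_t-G(t)a_s .
\]
So $\Gamma_{st}=\Gamma(s,t)+\gamma_{st}$ on $[0,1]$, where $\int\gamma_{st}=0$. Lemma~\ref{lem:cos} gives $\cE(\Gamma_{st})=\Gamma(s,t)^2+\cE(\gamma_{st})+O(1/n)$. This yields the first two terms of \eqref{eq:varS}.

{\bf Step II.} Three observations at $u_1<u<u_2$ are consecutive with probability $\{1-(u_2-u_1)\}^{n-3}$. Therefore
\[
J_3=2n(n-1)(n-2)\int_{u_1<u<u_2}\{1-(u_2-u_1)\}^{n-3}E\{\ip{g(u_1)}{a(Y)}\ip{a(Y)}{g(u_2)}\mid U=u\}.
\]
By \eqref{eq:exp}, $J_3/n$ is the third term of \eqref{eq:varS}, up to $O(1/n)$.

{\bf Step III.} The following integrals are over two intervals $(u_1,u_1')$ and $(u_2,u_2')$ in $[0,1]$. Put $x_i=n(u_i'-u_i)$, $x=x_1+x_2$, and $m_i=\ip{g(u_i)}{g(u_i')}$. Let
\[
k_1=n(n-1)(n-2)(n-3)(1-x/n)_+^{n-4},\qquad k_0=n^2(n-1)^2(1-x_1/n)^{n-2}(1-x_2/n)^{n-2}.
\]
Then $(ES)^2=\int k_0m_1m_2$, while $J_4$ is the integral of $k_1m_1m_2$ over disjoint intervals. Thus
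\[
J_4-(ES)^2=\int(k_1-k_0)m_1m_2-\int_{\rm overlap}k_1m_1m_2 .
\]
By \eqref{eq:exp}, $k_1-k_0=-n^3(2-x_1)(2-x_2)e^{-x}+O(n^2e^{-x/2})$. The operator $A_+^2$ has kernel $n^2se^{-ns}$, so
\[
\iint n(2-x_1)e^{-x_1}m_1\,\dd u_1\dd u_1'=2\eta-\int\ip g{A_+^2g}\dd u=b .
\]
Hence the first integral is $-nb^2+O(1)$. In the second integral, $k_1=n^4e^{-x}+O(n^3e^{-x/2})$, and the integral of $e^{-x/2}$ over overlapping intervals is $O(n^{-3})$. By symmetry we may take twice the part with $u_1<u_2<u_1'$. Integrating out $u_1,u_1',u_2'$ at fixed $u_2$ gives $2n\int\ip{A_-g}{A_+g}\ip g{A_+g}\dd u+O(1)$. This proves \eqref{eq:varS}.

{\bf Step IV.} Let $S^{(1)}$ be computed without observation $1$. Then $\cov(S,L)=nE[(S-S^{(1)})\{p(Y_1)-\eta\}]$. Inserting observation $1$ creates a pair with each of its neighbours and destroys the pair formed by these neighbours. Given $U_1=u$, the distance $s$ to either neighbour has density $(n-1)(1-s)^{n-2}$, and the two distances have joint density $(n-1)(n-2)(1-s-s')^{n-3}$, as long as the neighbours lie in $[0,1]$. So \eqref{eq:exp} gives
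\[
E(S-S^{(1)}\mid U_1=u,Y_1=y)=\ip{a(y)}{A_+g(u)+A_-g(u)}-\ip{A_-g(u)}{A_+g(u)}+O(1/n).
\]
By \eqref{eq:eta}, this has $L^2$ norm at most $3\eta^{1/2}+O(1/n)$, which proves \eqref{eq:cov}.

Finally, $\cE(\gamma_{st})\le2p(s)+2p(t)$. Together with \eqref{eq:eta} and the Cauchy--Schwarz inequality, this shows that each of the four terms after $w^2$ in \eqref{eq:varS} is $O(\eta)$. Moreover $\var(L)/n\le\int p^2\dd\nu\le\eta$. Hence $\var(S+L)/n=w^2+O(\eta+1/n)$. By Lemma~\ref{lem:lin}, $\var(W)=\var(S+L)+O(n^{1/2})$.
\end{proof}

\subsection{Normal approximation}\label{a:normal}

Call a function $f$ of the points $x_i=(u_i,y_i)$, $i=1,\dots,n$, {\it $M$-local} if it has two properties.
\begin{enumerate}[(a)]
\item Replacing one point changes $f$ by at most $M$.
\item The second-order difference obtained by replacing $x_j$ and $x_l$ is at most $M/n$ in absolute value whenever $j$ and $l$ are separated. This means that no gap between the remaining $u_i$, end gaps included, contains both a value of $u_j$ and a value of $u_l$.
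\end{enumerate}

The statistic $W$ is $M$-local for an absolute constant $M$. Indeed, its first part equals $n^{-2}\sum_{i,j,k}I(Y_j\ge Y_i>Y_k)$, which has first differences $O(1)$ and second differences $O(1/n)$. Its second part is $(2n)^{-1}\sum_m\Psi(Y_m)$. For fixed $t$ we have $0\le\Psi(t)\le n$, and the first differences of $\Psi(t)$ are at most $2$. Its second differences vanish when $j$ and $l$ are separated, because insertions into different gaps act additively. This gives (a). In (b), only the terms $m\in\{j,l\}$ contribute, and each contributes at most $4/(2n)$.

The next proof combines the covariance identity of \citet{Cha08} with the usual smoothing argument for bounded Stein couplings \citep{CR,CGS}. Related bounds are given by \citet{LP}.

\begin{lemma}\label{lem:be}
Let $N$ be an $M$-local function of the sample $(U_i,Y_i)_{i\le n}$, with variance $\sigma^2>0$. Then
\[
\sup_x|\pr(N-EN\le\sigma x)-\Phi(x)|\le KnM^3/\sigma^3 .
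\]
\end{lemma}
\begin{proof}
We may assume that $EN=0$ and $\sigma=1$. Write $N=f(\mathbf x)$ and take an independent copy $\mathbf x'$ of the sample $\mathbf x$. Let $\mathbf x^j$ be $\mathbf x$ with its $j$th point replaced by $x_j'$, and let $\mathbf x^{[j]}$ have its first $j$ points replaced. Put
\[
\nabla_j=f(\mathbf x)-f(\mathbf x^j),\qquad\nabla_j'=f(\mathbf x^{[j-1]})-f(\mathbf x^{[j]}),\qquad\Theta=\frac12\sum_j\nabla_j\nabla_j' .
\]
For Lipschitz $\phi$, telescoping gives $E\{N\phi(N)\}=\sum_jE\{\nabla_j'\phi(N)\}$. Exchanging $x_j$ and $x_j'$ then gives
\begin{equation}\label{eq:stein}
E\{N\phi(N)\}=\frac12\sum_jE[\nabla_j'\{\phi(N)-\phi(N-\nabla_j)\}].
\end{equation}
In particular $E\Theta=1$, and so $nM^2\ge1$.

{\bf Step I.} We show that $\var(\Theta)\le KnM^4$. Resample $x_l$ or $x_l'$ by an independent point $x_l''$. The term $j=l$ of $\Theta$ changes by at most $M^2$. For $j\ne l$, each of $\nabla_j$ and $\nabla_j'$ changes by zero or by a second-order difference. This is at most $M/n$ under separation and at most $2M$ otherwise.

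Let $\mathcal I_1=\{i\le n/2\}\setminus\{l\}$ and $\mathcal I_2=\{i>n/2\}\setminus\{l\}$. For $j\in\mathcal I_1$, the remaining points in both differences include $(U_i)_{i\in\mathcal I_2}$. For $j\in\mathcal I_2$, they include $(U_i)_{i\in\mathcal I_1}$ in the case of $\nabla_j$, and $(U_i')_{i\in\mathcal I_1}$ in the case of $\nabla_j'$. In each of these three cases we have a reference sample of at least $n/2-2$ uniform variables. It is independent of $U_l,U_l',U_l''$ and of the pairs $(U_j,U_j')$ concerned.

Separation can fail only if $U_j$ or $U_j'$ falls into a gap of the reference sample that contains $U_l$, $U_l'$ or $U_l''$. The total length $\mathcal L$ of these gaps satisfies $E\mathcal L^2\le Kn^{-2}$. Given the gaps, the number of such $j$ is binomial with at most $n$ trials and success probability at most $2\mathcal L$. Its second moment is thus bounded. The change in $\Theta$ therefore has second moment at most $KM^4$, and the Efron--Stein inequality proves the claim.

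{\bf Step II.} Let $d_N$ be the supremum in the lemma and $\epsilon=2nM^3$, so that $M\le\epsilon/2$ and $n^{1/2}M^2\le\epsilon/2$. Let $h$ equal one on $(-\infty,x]$, equal zero on $[x+\epsilon,\infty)$, and be linear in between. The bounded solution of $\phi'(y)-y\phi(y)=h(y)-\int h\,\dd\Phi$ satisfies $|\phi|,|\phi'|\le K$ \citep[Lemma~2.4]{CGS}. From the equation, for $|t|\le M$,
\[
|\phi'(y+t)-\phi'(y)|\le KM(1+|y|)+(M/\epsilon)I(x-M\le y\le x+\epsilon+M).
\]
The variable $N$ lies in this interval with probability at most $2\epsilon+2d_N$. Now \eqref{eq:stein} gives
\[
\Big|Eh(N)-\int h\,\dd\Phi\Big|\le KE|\Theta-1|+\frac{nM^3}2\Big(K+\frac{2\epsilon+2d_N}\epsilon\Big)\le K\epsilon+\frac{d_N}2 .
\]
The supremum of the left side over $x$ is at least $d_N-\epsilon$. Hence $d_N\le K\epsilon$.
\end{proof}

\begin{lemma}\label{lem:power}
Suppose that $w\ge\epsilon$, that $W+\zeta$ is $M$-local, and that $E\zeta^2\le M^2$. With $\delta=n^{1/2}v\xd/w$, for all real $x$,
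\[
|\pr(W+\zeta\le xn^{1/2}w)-\Phi(x-\delta)|\le K_{\epsilon,M}(1+|x|)n^{-1/2}.
\]
\end{lemma}
\begin{proof}
Here constants may depend on $\epsilon$ and $M$, and we may assume that $n$ is large. By Lemmas~\ref{lem:cos}--\ref{lem:var}, the variable $(W+\zeta)/(n^{1/2}w)$ has mean $\delta+O(n^{-1/2})$ and variance $s^2=1+O\{(1+\delta)n^{-1/2}\}=O(1)$. Choose $c>0$ such that $\delta\le cn^{1/2}$ implies $1/2\le s\le2$.

If $\delta\le cn^{1/2}$, Lemma~\ref{lem:be} shows that the probability is $\Phi(y/s)+O(n^{-1/2})$ with $y=x-\delta$. The claim follows from $|\Phi(y/s)-\Phi(y)|\le K|s-1||y|e^{-y^2/8}$ and $\delta\le|x|+|y|$.

If $\delta>cn^{1/2}$, the claim is trivial for $x\ge\delta/2$. For $x<\delta/2$, both terms are $O(1/n)$ by Chebyshev's inequality.
\end{proof}

Since the approximation is continuous in $x$, the lemma also holds with strict inequality in the event.

\subsection{Proof of Theorems~\ref{thm:main} and~\ref{thm:ties}}

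\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
For $F\in\Fc$ we have $W/(n^{1/2}w)=(1-n^{-2})(5n/2)^{1/2}\xi_n$ and $v/w=(5/2)^{1/2}$. Apply Lemma~\ref{lem:power} with $\zeta=0$ and $x=\pm(1-n^{-2})z$. The last sentence of the theorem follows because $\beta_\alpha$ increases strictly from $\alpha$ to $1$ on $[0,\infty)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
Take Example~\ref{ex:osc} with $m=1$ and uniform margins. Then $\|g\|\le\theta$, $p\le\theta^2$, $\int_0^1\|A_\pm g-g\|\dd u=O(1/n)$, and $\ip{g(u)}{a(y)}=\theta e_1(u)e_1(y)/\pi^2$. The second term in \eqref{eq:varS} is nonnegative, the third is $2\theta^2/\pi^4+O(\theta^3+1/n)$, and the next two are $O(\theta^4)$. The bound \eqref{eq:cov} is $O(\theta^3+1/n)$. Therefore
\[
s^2\equiv(5n/2)\var(\xi_n)\ge1+180\,\theta^2/\pi^4-K\theta^3-Kn^{-1/2}.
\]
For fixed $z\ge2$, choose $\theta=\theta_n$ such that $(5n/2)^{1/2}\xd=z-1$. Then $\theta_n^2\asymp zn^{-1/2}$. So $s\to1$, and $s-1\ge(K^{-1}z-K)n^{-1/2}$ for large $n$. By Lemma~\ref{lem:be}, the power for large $n$ is
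\[
\Phi(-1/s)+\Phi\{-(2z-1)/s\}+O(n^{-1/2}),
\]
with an absolute constant. On the other hand, $\beta_\alpha(z-1)=\Phi(-1)+\Phi\{-(2z-1)\}$. Once $z$ exceeds an absolute constant, we have $s>1$ and the difference is at least $K^{-1}zn^{-1/2}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ties}]
Constants may now depend on $\alpha$ and $\epsilon$. First, $w\ge\iint\Gamma\,\dd\nu\dd\nu=\var\{F_2(Y)\}\ge\epsilon$. Next, $\hat w^2$ is a V-statistic of order six with a bounded kernel of mean $w^2$. Its first differences are $O(1/n)$, its second differences are $O(n^{-2})$, and $E(\hat w^2-w^2)^2=O(1/n)$.

Let $\chi$ be a twice continuously differentiable function on $[0,1]$ that equals the square root on $[\epsilon^2/2,1]$. Then $\chi(\hat w^2)=\hat w>0$ except on an event of probability $O(1/n)$. Put $\zeta=zn^{1/2}\{\chi(\hat w^2)-w\}$. Then $E\zeta^2=O(1)$, and $W\pm\zeta$ are $M$-local with $M=O(1)$. Outside the exceptional event, the test rejects exactly when $W-\zeta>zn^{1/2}w$ or $W+\zeta<-zn^{1/2}w$, and these two events are disjoint. Apply Lemma~\ref{lem:power} to each.
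\end{proof}

\subsection{Proof of Proposition~\ref{prop:clt}}\label{a:clt}

\begin{proof}
Parts (i) and (ii) follow from Lemmas~\ref{lem:cos}--\ref{lem:var}. For (iii) we need a lower bound on the variance. Take $Y=V$ and let $\Sigma_{st}(u)=\cov\{I(V\ge s),I(V\ge t)\mid U=u\}$. Given all $U_i$, the second-order terms in the Hoeffding decomposition of $S+L$ are
\[
\ip{a(Y_{[i]})-g(U_{[i]})}{a(Y_{[i+1]})-g(U_{[i+1]})}.
\]
They are orthogonal to each other and to all other terms. By \eqref{eq:edge}, and keeping only $j=0$ in Lemma~\ref{lem:cos},
\[
\var(S+L)\ge n\iint\cE(\Sigma_{st})\,\dd s\,\dd t-K\ge n\iint\{E\Sigma_{st}(U)\}^2\dd s\,\dd t-K\ge n\{E\,\var(V\mid U)\}^2-K .
\]
Let $V'$ be a conditionally independent copy of $V$ given $U$. Then $E|V-V'|=(1-\xi)/3$, and hence $E\,\var(V\mid U)=E(V-V')^2/2\ge(1-\xi)^2/18$. By Lemma~\ref{lem:lin}, $\sd(W)\ge n^{1/2}(1-\xi)^2/18-K$.

If $n^{1/2}(1-\xi)^2$ is below a suitable absolute constant, then (iii) is trivial. Otherwise $\sd(W)\ge n^{1/2}(1-\xi)^2/36$, and (iii) follows from Lemma~\ref{lem:be} and part (i).
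\end{proof}

\subsection{Proof of Theorem~\ref{thm:classical} and Remark~\ref{rmk:D}}\label{a:classical}

\begin{proof}
It suffices to show that every sequence $F_n$ has a subsequence along which the claims hold. We may thus assume that the copulas $C=C_n$ converge uniformly to a copula $C_\infty$, and that $nD$ and $nR$ have limits in $[0,\infty]$. We suppress the dependence of $C,\Delta,D,R$ on $n$.

{\bf Step I.} Let $\hat C$ be the empirical distribution function of the $(U_i,V_i)$, with margins $\hat C_1,\hat C_2$. Put $\hat\Delta=\hat C-\hat C_1\hat C_2$ and $\mathbb G_n=n^{1/2}(\hat C-C)$. Then
\[
n^{1/2}\hat\Delta(s,t)=n^{1/2}\Delta(s,t)+B_n(s,t)-n^{-1/2}\mathbb G_n(s,1)\mathbb G_n(1,t),
\]
where $B_n(s,t)=\mathbb G_n(s,t)-t\mathbb G_n(s,1)-s\mathbb G_n(1,t)$. Quadrants form a Vapnik--Chervonenkis class. They are therefore Donsker and pre-Gaussian uniformly in the underlying distribution, and $\sup|\mathbb G_n|$ has uniformly bounded moments of every order \citep[Sections~2.8 and~2.14]{VW}. It follows that $B_n$ and $B_C$ both converge weakly, in the supremum norm, to $B_{C_\infty}$, which has continuous paths. Note that $B_\Pi$ has the law of $B$.

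Let $(\Lambda,\hat\Lambda)=(C,\hat C)$ for $\mu=D$, and $(\Lambda,\hat\Lambda)=(\Pi,\hat C_1\otimes\hat C_2)$ for $\mu=R$. The V-statistic associated with $\mu_n$ is $\hat\mu=\int\hat\Delta^2\dd\hat\Lambda$. The difference $n(\hat\mu-\mu_n)$ is a linear combination, with bounded coefficients, of U-statistics with bounded kernels. So it is bounded and has variance $O(1/n)$. In particular $n\mu_n\ge-K$. For bounded $f$, the variance bound for U-statistics of order one or two gives
\begin{equation}\label{eq:Lam}
E\Big\{\int f\,\dd(\hat\Lambda-\Lambda)\Big\}^2\le K\Big(n^{-1}\int f^2\dd\Lambda+n^{-2}\sup f^2\Big).
\end{equation}
Taking $f=n\Delta^2$, we obtain
\begin{equation}\label{eq:first}
E\Big(\int n\Delta^2\dd\hat\Lambda-n\mu\Big)^2\le K(n\mu+1)\sup\Delta^2 .
\end{equation}

{\bf Step II.} Suppose that $n\mu\to\infty$. By \eqref{eq:first}, $\int n\Delta^2\dd\hat\Lambda\to\infty$ in probability. Since $\sup n^{1/2}|\hat\Delta-\Delta|=O_p(1)$, also $n\mu_n\to\infty$ in probability. The same holds for $Q_n^\mu$ and, if $\mu=D$, for $\tilde Q_n^D$, because their linear terms are $O_p\{(n\mu)^{1/2}\}$. If $n\tau^*\to\infty$, then $nD$ or $nR$ diverges, and the lower bounds $nD_n,nR_n\ge-K$ and $Q_n^D,Q_n^R\ge-1/36$ give the same conclusion for $\tau^*$. In all these cases both probabilities in (i) tend to one.

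If instead $n\mu$ stays bounded, then $n\mu_n$ is bounded in $L^2$ by Step I. The power then stays below $1/2$ for small $\alpha$. This proves (iii).

{\bf Step III.} Let $\mu\in\{D,R\}$ and $n\mu\to d<\infty$. Write $\Lambda_\infty$ for the limit of $\Lambda$. The signed measures $n^{1/2}\Delta\,\dd\Lambda$ have bounded total variation, so we may assume that they converge weakly. By the Cauchy--Schwarz inequality and the Riesz representation theorem, the limit is $\phi\,\dd\Lambda_\infty$ for some $\phi$ with $\int\phi^2\dd\Lambda_\infty\le d$.

By \eqref{eq:Lam}, the random measures $n^{1/2}\Delta\,\dd\hat\Lambda$ and $\hat\Lambda$ converge weakly in probability to $\phi\,\dd\Lambda_\infty$ and $\Lambda_\infty$. Their total variations are $O_p(1)$, and $B_n$ is asymptotically equicontinuous. Therefore
\begin{equation}\label{eq:expand}
n\mu_n=\int n\Delta^2\dd\hat\Lambda+2\int\phi B_n\,\dd\Lambda_\infty+\int B_n^2\,\dd\Lambda_\infty-c+o_p(1),
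\end{equation}
where $c$ is a subsequential limit of $nE(\hat\mu-\mu_n)$. As $n\mu_n$ is bounded in $L^2$ and has mean $n\mu$, its limit law has mean $d$. This will identify $c$.

Suppose that $C_\infty=\Pi$, which holds whenever $R\to0$. Then $\sup|\Delta|\to0$, so the first term in \eqref{eq:expand} tends to $d$ by \eqref{eq:first}. Thus $c=1/36$, and $n\mu_n$ converges in distribution to
\begin{equation}\label{eq:limit}
\int(B+\phi)^2\dd\Pi-\frac1{36}+\Big(d-\int\phi^2\dd\Pi\Big).
\end{equation}
So does $Q_n^\mu$. If $n\tau^*$ is bounded, these convergences hold jointly for $D$ and $R$. Then $n\tau_n^*/36$ and $Q_n^{\tau^*}/36$ have the limit \eqref{eq:limit} with $\phi=(\phi_D+2\phi_R)/3$ and $d=(d_D+2d_R)/3\ge\int\phi^2\dd\Pi$.

Let $\phi_{jk}$ be the sine coefficients of $\phi$. The integral of $(B+\phi)^2$ equals $\sum_{j,k}(\lambda_{jk}^{1/2}Z_{jk}+\phi_{jk})^2$, which has a continuous law. This proves (i).

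If $d=0$, the limit \eqref{eq:limit} is $Q$ and the power tends to $\alpha$. Suppose that $d>0$. Each summand is stochastically at least as large as $\lambda_{jk}Z_{jk}^2$, and strictly so at every positive threshold if $\phi_{jk}\ne0$. If $\phi=0$, the limit is $Q+d$. In both cases the limiting power exceeds $\alpha$. This proves (ii).

{\bf Step IV.} For Remark~\ref{rmk:D}, let $nD\to d<\infty$ with $C_\infty$ arbitrary. The first term in \eqref{eq:expand} is $N_n=\sum_i\Delta(U_i,V_i)^2$. It is bounded in $L^2$, so we may assume that it converges in law to some $N$ with mean $d$. For real $x$ and uniformly bounded functions $f$ centred under $C$,
\[
E\{(e^{\mathrm ix\Delta^2}-1)(e^{\mathrm in^{-1/2}f}-1)\}=O(n^{-1/2}D)=o(1/n).
\]
So the joint characteristic function of $N_n$ and $n^{-1/2}\sum_if(U_i,V_i)$ factorizes asymptotically. Hence $N_n$ is asymptotically independent of $B_n$. It follows that both $nD_n$ and $\tilde Q_n^D$ converge in law to
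\[
N+2\int\phi B_{C_\infty}\dd C_\infty+\int(B_{C_\infty}^2-EB_{C_\infty}^2)\,\dd C_\infty,
\]
with $N$ independent of $B_{C_\infty}$. Since $D\to0$, we have $C_\infty(s,t)=st$ for $C_\infty$-almost all $(s,t)$. At such points $B_{C_\infty}$ has variance $s(1-s)t(1-t)$. So its Karhunen--Lo\`eve expansion in $L^2(C_\infty)$ has a nonzero term, and the limit law is continuous.
\end{proof}

\subsection{Proof of Corollaries~\ref{cor:hell} and~\ref{cor:qmd}}

Let $\psi_F(t)=\var\{\pr(Y\ge t\mid X)\}$, so that $\xi=6\int\psi_F\,\dd F_2$ for $F\in\Fc$. For any two bivariate distributions,
\begin{equation}\label{eq:lip}
\sup_t|\psi_F(t)^{1/2}-\psi_{F'}(t)^{1/2}|\le2^{1/2}H(F,F').
\end{equation}
To see this, let $\varrho$ dominate both laws of $X$. Write the square roots of the $\varrho$-densities of $\pr(X\in\dd x,Y\ge t)$ and $\pr(X\in\dd x,Y<t)$ in polar coordinates, as $r\cos\vartheta$ and $r\sin\vartheta$. Then
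\[
\psi_F(t)^{1/2}=\min_{c\in[0,1]}\|r(\cos^2\vartheta-c)\|_{L^2(\varrho)} .
\]
The function $r(\cos^2\vartheta-c)$ has a gradient of norm at most $2^{1/2}$. Since passing to $\{X,I(Y\ge t)\}$ does not increase the Hellinger distance, \eqref{eq:lip} follows.

\begin{proof}[Proof of Corollary~\ref{cor:hell}]
By \eqref{eq:lip}, $\xd\le\xi\le12H(F)^2$. Now use Theorem~\ref{thm:main} and $\alpha\le\beta_\alpha(\delta)\le\alpha+K\delta^2$. Contiguity forces $nH(F_n)^2=O(1)$, because otherwise the two laws of the sample would be asymptotically singular along a subsequence.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:qmd}]
Differentiability in quadratic mean implies $E_0\dot\ell=0$ and $\dd F_\theta=(1+\theta\dot\ell)\dd F_0+o(\theta)$ in total variation. Let $\dot\Delta(s,t)=E_0[\dot\ell\{I(U\le s)-s\}\{I(V\le t)-t\}]$. This function is continuous and has sine coefficients $\lambda_{jk}^{1/2}b_{jk}$. Uniformly in $(x,y)$,
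\[
\Delta_\theta\{F_{1,\theta}(x),F_{2,\theta}(y)\}=F_\theta(x,y)-F_{1,\theta}(x)F_{2,\theta}(y)=\theta\dot\Delta\{F_{1,0}(x),F_{2,0}(y)\}+o(\theta).
\]
The margins are continuous and converge uniformly, so $\Delta_\theta/\theta\to\dot\Delta$ uniformly. Hence $c_{jk}/\theta\to b_{jk}$, and both $D/\theta^2$ and $R/\theta^2$ tend to $\int\dot\Delta^2\dd\Pi>0$. If $n^{1/2}\theta_n\to h<\infty$, then \eqref{eq:limit} holds with $\phi=h\dot\Delta$ and $d=\int\phi^2\dd\Pi$. If $n^{1/2}\theta_n\to\infty$, both sides of the second formula tend to one. This proves the second formula.

For the first, it suffices by Theorem~\ref{thm:main} to show that $\xd(F_{\theta_n})/\theta_n^2\to\kappa$. Fatou's lemma shows that the lower limit is at least $\kappa$. Since $\xd\le\xi$, it remains to prove that $\xi(F_\theta)/\theta^2\to\kappa$.

For centred $f\in L^2(F_0)$, put $\dot\psi_f(t)=\var_0[E_0\{f(X,Y)a_t(Y)\mid X\}]$, with $a_t$ defined under $F_0$. Let $f$ be bounded and $\dd F'_\theta=(1+\theta f)\dd F_0$. Under $F'_\theta$,
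\[
\pr(Y\ge t\mid X)=G(t)+\theta E_0\{fa_t(Y)\mid X\}+O(\theta^2)
\]
uniformly. So $\psi_{F'_\theta}/\theta^2\to\dot\psi_f$ uniformly in $t$. Moreover, $H(F_\theta,F'_\theta)/\theta\to\|\dot\ell-f\|_2/2$ and $|\dot\psi_{\dot\ell}^{1/2}-\dot\psi_f^{1/2}|\le\|\dot\ell-f\|_2$. Letting $f$ tend to $\dot\ell$ and using \eqref{eq:lip}, we find that $\psi_{F_\theta}/\theta^2\to\dot\psi_{\dot\ell}$ uniformly. As $F_{2,\theta}\to F_{2,0}$ in total variation, $\xi(F_\theta)/\theta^2\to6\int\dot\psi_{\dot\ell}\,\dd F_{2,0}$. This equals $\kappa$ by Parseval's identity.
\end{proof}

\subsection{Proof of Example~\ref{ex:AB}}

\begin{proof}
(A) Dividing $(X,Y)$ by $(1-\theta^2)^{1/2}$ does not change the ranks. The resulting linear map is the area-preserving flow of the vector field $y\partial_x+x\partial_y$ at time $\operatorname{artanh}\theta$. Let $f_1,f_2$ be the densities of $X_0,Y_0$. By assumption, the weak derivative of $\{f_1(x)f_2(y)\}^{1/2}$ along this field is square integrable. Its orbit under the flow is therefore differentiable in $L^2$, and the score is $\dot\ell=-yf_1'(x)/f_1(x)-xf_2'(y)/f_2(y)$. Integration by parts gives
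\[
E_0\{\dot\ell\,(X_0-EX_0)(Y_0-EY_0)\}=\var(X_0)+\var(Y_0)>0,
\]
whereas this expectation vanishes for additive functions.

(B) Put $\dot\ell=\dd F_*/\dd F_0-1$. Since $|(1+\theta\dot\ell)^{1/2}-1|\le\theta|\dot\ell|$, differentiability follows by dominated convergence.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:minimax}}

\begin{proof}
By \eqref{eq:gap}, $n^{1/2}\xd\ge\rho-2$ on $\mathcal S_n(\rho)$. So (i) follows from Theorem~\ref{thm:main}.

For (ii) we use the random-sign argument of \citet{Ing}. For $\sigma\in\{-1,1\}^n$, let $f_\sigma(u)=\sigma_i2^{1/2}\sin(2\pi nu)$ on $[(i-1)/n,i/n]$. Let $F^\sigma$ have the copula density $1+\theta f_\sigma(u)e_1(v)$, where $6\theta^2/\pi^2=\rho n^{-1/2}$. Then $\xi=\rho n^{-1/2}$. We have $\int f_\sigma^2=1$ and $\int(f_\sigma')^2=4\pi^2n^2$, so Jensen's inequality gives $\|F^\sigma\|_{1/4}^2\le\theta^2(2n)^{1/2}$. This is at most one for small $\rho$, and then $F^\sigma\in\mathcal S_n(\rho)$.

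Draw $\sigma$ uniformly at random, and let $\sigma'$ be an independent copy. The likelihood ratio of the resulting mixture of sample laws has second moment under $\Pi$ equal to
\[
E\Big(1+\frac{\theta^2}n\sum_i\sigma_i\sigma_i'\Big)^n\le\cosh(\theta^2)^n\le\exp(\pi^4\rho^2/72).
\]
For small $\rho$, the mixture is thus within total variation distance $\epsilon$ of the null. This proves (ii).

For the last claim, take Example~\ref{ex:osc} with the same $\theta$ and $m=\lceil n^{1/2}\rceil$. Then $\|F_n\|_{1/4}\to0$ and $nD=nR\to0$, so Theorem~\ref{thm:classical} applies.
\end{proof}

\end{document}
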